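\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\title[Size and genealogy among mild obstacles]{Branching Brownian motion with mild Poissonian obstacles: the size and the genealogy of the population}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider branching Brownian motion in $\R^d$ whose reproduction is switched off near the points of a Poisson cloud. In every dimension and almost every environment, we show that the population size is a tight random multiple of a function of time and the environment. The multiple converges in probability along subsequences, but no normalization makes it converge. We also show that there is no dominant branch. The probability that $j$ particles sampled at time $t$ have a common ancestor at time $s$ is asymptotically at most an explicit constant times $[(\log s)^{-2/d}-(\log t)^{-2/d}]/(j-1)$. For dense obstacles this bound is attained, and large families appear with the Bolthausen--Sznitman intensity. For sparse obstacles the probability is stretched exponentially small. These results answer two questions of Engl\"ander.
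\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Model.}
Fix $d\ge1$ and $\nu,a,\beta>0$. Under $\mathbf P$, let $\omega$ be a Poisson point process of intensity $\nu$ in $\R^d$, and let $K$ be the union of the closed balls of radius $a$ around its points. A ball contained in $K^c$ is a \emph{clearing}. Put
\[
b:=\beta1_{K^c},\qquad V:=\beta1_K,\qquad H:=-\tfrac12\Delta+V .
\]
Given $\omega$, particles move as independent Brownian motions, and a particle at $x$ splits in two at rate $b(x)$. We write $P_x$ for the quenched law of this process started from one particle at $x$, and $P:=P_0$. Its filtration is $(\mathcal F_t)$, and $N_t$ is the number of particles at time $t$. A single Brownian motion is denoted by $W$, with laws $\mathbb P_x$ and filtration $(\mathcal G_u)$.

Let $\omega_d$ be the volume of the unit ball and $\lambda_d$ the principal Dirichlet eigenvalue of $-\frac12\Delta$ in it. The function
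\[
\lambda(s):=\frac{c(d,\nu)}{(\log s)^{2/d}},\qquad c(d,\nu):=\lambda_d\Big(\frac{\nu\omega_d}{d}\Big)^{2/d},
\]
is, to leading order, the eigenvalue of the largest clearing within distance $s$ of the origin.

\subsection{Motivation.}
The model was introduced by Engl\"ander \cite{E05,E08}. From Sznitman's theory of soft obstacles \cite{Sz98} he deduced that, in almost every environment,
\begin{equation}\label{mean}
EN_t=\exp\big[\beta t-(1+o(1))\,t\lambda(t)\big]
\end{equation}
(see \cite[Theorem 1]{E05} or \cite[Claim 3]{E08}). He proved that $N_t$ itself has these asymptotics in probability, and \"Oz \cite{Oz} proved that it has them almost surely. These laws of large numbers locate $\log N_t$ up to an error $o(t/(\log t)^{2/d})$. They leave open the following questions, raised in \cite[Sections 1.2, 1.3 and 5]{E05}.
\begin{enumerate}
\item What is the distribution of the population size? Is $N_t$ a random multiple of a function that depends only on $t$ and $\omega$?
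\item What is the genealogy? Is there a unique dominant branch? Does the bulk of the population descend from one particle that reached a remote clearing?
\end{enumerate}

For Galton--Watson processes the first question is settled by the Seneta--Heyde theorem \cite{Se68,He70}, which has counterparts for the martingales of branching random walk \cite{BK97,AS14}. When the normalized population converges, the genealogy of a sample can be expressed through the limit; see \cite{KJJ26} for multitype processes. Here no suitable martingale is given in advance, because the clearings responsible for the growth keep changing with $t$. For branching in static random media, \cite{Ko20} surveys the theory of the expected population, and \cite{OR16} proves spatial localization of the actual population when the rates have Pareto tails. We know of no earlier answer to either question for mild obstacles.

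\subsection{The size of the population.}
As in the Seneta--Heyde theorem, we normalize by means of the Laplace transform. Define $M_t=M_t(\omega)$ and $\theta_t$ by
\[
E\,e^{-N_t/M_t}=\tfrac12,\qquad\theta_t:=1/M_t .
\]

\begin{theorem}[The population is a random multiple of $M_t$]\label{T1}
The following holds in almost every environment.
\begin{itemize}
\item[(i)] For $0<\alpha<1$ we have $\sup_tE(N_t/M_t)^\alpha<\infty$. There is $c>0$ such that $\sup_tP(N_t\le e^{-y}M_t)\le e^{-c\sqrt y}$ for all large $y$.
\item[(ii)] Every sequence $t_n\to\infty$ has a subsequence along which $N_t/M_t$ converges in $P$-probability to a limit with values in $(0,\infty)$.
\item[(iii)] There is no function $m_t=m_t(\omega)$ for which $N_t/m_t$ converges in $P$-probability, as $t\to\infty$, to a limit with values in $(0,\infty)$.
\end{itemize}
\end{theorem}

Thus the environment determines $\log N_t$ up to a tight error. The proof of (ii) shows that this error is decided by the early history of the population.

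\subsection{The genealogy.}
Let $s\le t$. For a particle $i$ alive at time $s$, let $x_i$ be its position and $N^i$ the number of its descendants at time $t$. Put
\[
F_i=F_i(s,t):=N^i/N_t,\qquad\chi_j(s,t):=E\sum_iF_i^{\,j}.
\]
So $\chi_j(s,t)$ is the probability that $j$ particles, sampled uniformly with replacement at time $t$, have the same ancestor at time $s$. It is non-increasing in $s$.

\begin{theorem}[There is no dominant branch]\label{T2}
The following holds in almost every environment.
\begin{itemize}
\item[(i)] For each $s$, $\ \lim_{\epsilon\downarrow0}\sup_{t\ge s}P(\min_iF_i(s,t)<\epsilon)=0$.
\item[(ii)] For each $j\ge2$, as $s\to\infty$ and uniformly in $t\ge s$,
\begin{equation}\label{main}
\chi_j(s,t)\le\frac{\lambda(s)-\lambda(t)}{\beta\,(j-1)}+o(\lambda(s)).
\end{equation}
\end{itemize}
\end{theorem}

By (i), every early particle keeps a positive share of the population. By (ii), $\max_iF_i(s,t)\to0$ in probability as $s\to\infty$, however $t\ge s$ is chosen. So the answer to the last two parts of question (2) is negative, for all values of the parameters. The next theorem shows that \eqref{main} is sharp, and that the genealogy changes character with the intensity.

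\begin{theorem}[Dense and sparse obstacles]\label{T3}
There are $0<\nu_0\le\nu_1<\infty$, depending on $d,\beta,a$, such that the following holds in almost every environment.
\begin{itemize}
\item[(i)] If $\nu\ge\nu_1$, then for each $j\ge2$, as $s\to\infty$ and uniformly in $t\ge s$,
\[
\chi_j(s,t)=\frac{\lambda(s)-\lambda(t)}{\beta\,(j-1)}+o(\lambda(s)).
\]
\item[(ii)] If $\nu\le\nu_0$, there is $c>0$ such that $\chi_2(s,t)\le e^{-c\sqrt s}$ for all large $s$ and all $t\ge s$.
\end{itemize}
\end{theorem}

Let $\nu\ge\nu_1$ and $\gamma\in(0,1)$, and let $s\to\infty$ with $s\le t^\gamma$. Since $1/(j-1)=\int_0^1x^{j-2}dx$, the method of moments applied to the measure $E\sum_iF_i^2\delta_{F_i}$ gives
\[
E\,\#\{i:F_i>x\}\sim\frac{\lambda(s)-\lambda(t)}{\beta}\int_x^1\frac{dy}{y^2},\qquad0<x<1 .
\]
The measure $y^{-2}dy$ is the merger intensity of the Bolthausen--Sznitman coalescent \cite{BS98}, which is familiar from populations under selection \cite{BDMM07,BBS13}. Here it arises although the particles do not interact. For example, the probability that one particle alive at time $t^\gamma$ is the ancestor of most of the population at time $t$ is asymptotic to $\beta^{-1}c(d,\nu)(\gamma^{-2/d}-1)(\log t)^{-2/d}$.

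\begin{remark}[Interpretation of the theorems]
We study $v=1-E_xe^{-\theta N_t}$ from the point of view of an ancestral line. At time $s$ on that line, one more unit of time multiplies $v$ by at least $e^{\beta-\lambda(s)}$, because spare time can be spent in a large clearing within distance $s$. On the other hand, one more unit of time has the same effect as multiplying $\theta$ by $e^{\beta-\lambda(t)}$. So $v$ behaves locally like $\theta^\alpha$ with $\alpha\ge(\beta-\lambda(s))/(\beta-\lambda(t))$. If family sizes are $\alpha$-stable, two sampled particles belong to the same family with probability $1-\alpha$, and this is \eqref{main}. Among dense obstacles, a line that does not rest in large clearings loses more by travelling than it gains by branching, and this forces equality. A related comparison of two velocities appears in the one-dimensional work \cite{CD20}.
\end{remark}

\subsection{Outline.}
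Section 2 lists open problems. Section 3 collects the tools, of which Lemma \ref{steady} is the main one. Section 4 proves the theorems. The appendix contains a Green function estimate that is needed only for Theorem \ref{T3}(i).

\section{Further problems}
\begin{problem}
We do not show that one can take $\nu_0=\nu_1$. Is there a single critical intensity, and how does $\chi_2$ decay there?
\end{problem}
\begin{problem}
Describe the set of limits in Theorem \ref{T1}(ii). We expect a limit to depend on the direction in which the population leaves the neighbourhood of the origin.
\end{problem}

\section{Preparations}
The constants $C_0,C_1,C_2$ depend only on $d$ and $\beta$. The constants $c,C$ may change from line to line and, unless we say otherwise, may depend on $\omega$ and on all fixed parameters. We often use that $\lambda$ is slowly varying and that $\lambda(s)\ge c(\log s)^{-2}$ for large $s$.

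\subsection{The environment.}
Define $R_1$ by $\lambda_d/R_1^2=\beta/4$, and let $G:=\{y:B(y,R_1)\subset K^c\}$. Let $T_L$ be the exit time of $W$ from $B(0,L)$.

\begin{lemma}\label{env}
The following holds $\mathbf P$-almost surely.
\begin{itemize}
\item[(a)] For $\delta>0$ and large $\ell$ there is a clearing $B(y,R)$ with $|y|\le\ell$, $R\le\ell$ and $\lambda_d/R^2\le(1+\delta)\lambda(\ell)$.
\item[(b)] There is a random variable $u_0\ge1$, all of whose moments are finite, such that for $u\ge u_0$ and $|x|\le u$,
\[
\mathbb E_x\exp\Big(-\frac\beta4\int_0^u1_{G\cap B(0,3u)}(W_r)\,dr\Big)\le e^{-\sqrt u}.
\]
\item[(c)] The principal Dirichlet eigenvalue of $H$ in $B(0,\ell)$ is at least $(1-o(1))\lambda(\ell)$ as $\ell\to\infty$.
\item[(d)] For some $c_0>0$ and all large $L$, $\ \mathbb E_0\exp(-\int_0^{T_L}V(W_r)dr)\le e^{-c_0L}$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) A ball with $\lambda_d/R^2=(1+\delta)\lambda(\ell)$ is a clearing with probability $\ell^{-d'+o(1)}$, where $d'=d(1+\delta)^{-d/2}<d$. There is room for $\ell^{d-o(1)}$ independent trials. Apply the Borel--Cantelli lemma.

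(b) Outside an event of probability $Cu^de^{-c(\log u)^2}$, every point of $B(0,2u)$ is within distance $(\log u)^2$ of a unit ball contained in $G$. Hence this holds for all $u\ge u_0$, where $u_0$ has all moments. From any point of $B(0,2u)$, during the next $(\log u)^4+1$ units of time, $W$ spends one unit of time in such a ball with probability at least $c(\log u)^{-2d}$. By the Markov property the expectation is at most $\exp(-cu(\log u)^{-2d-4})+\mathbb P_x(T_{2u}\le u)$. Increase $u_0$ by a constant.

(c) Let $\Lambda\le C$ be the eigenvalue and $\phi\ge0$ the normalized eigenfunction. Then $\phi\le C$, so $\int\phi\ge c$. Put $t=\ell(\log\ell)^3$. The density of $W_\ell$ is at least $e^{-C\ell}$ on $B(0,\ell)$. So the Feynman--Kac formula gives $e^{-\beta(t+\ell)}EN_{t+\ell}\ge e^{-C\ell-\Lambda t}(\int\phi)^2$. Compare this with \eqref{mean}, noting that $\ell=o(t\lambda(t))$.

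(d) Consider the disjoint balls of radius $a/2$ centred at the points where $W$ first hits the spheres of radii $3a,6a,\dots$. Given $W$, each contains a Poisson point independently with a fixed positive probability, and then it lies in $K$. The times that $W$ takes to go from the centres to the boundaries of these balls are i.i.d.\ and positive. So the $\mathbf P$-mean of the expectation decays exponentially in $L$. Use Markov's inequality and the Borel--Cantelli lemma.
\end{proof}

\subsection{The KPP equation.}
For $\theta>0$ let $v(t,x)=v_\theta(t,x):=1-E_xe^{-\theta N_t}$. As is well known,
\begin{equation}\label{kpp}
\partial_tv=\tfrac12\Delta v+bv(1-v),\qquad v(0,\cdot)=1-e^{-\theta}.
\end{equation}
Parabolic equations are understood in the mild sense. The function $v_\theta$ is increasing and concave in $\theta$, and $v_{\theta_t}(t,0)=\frac12$. For $0\le\tau\le t$ put
\[
z_\tau(t,x):=\log v(t,x)-\log v(t-\tau,x).
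\]

\begin{lemma}\label{basic}
For all $\theta>0$ and $t,h\ge0$,
\begin{equation}\label{mono}
v_\theta(t,x)\le v_\theta(t+h,x)\le v_{\theta e^{\beta h}}(t,x)\le e^{\beta h}v_\theta(t,x).
\end{equation}
In particular $0\le z_\tau\le\beta\tau$. Moreover $|\nabla\log v|\le C_0$.
\end{lemma}
\begin{proof}
We have $N_t\le N_{t+h}$ and $E_x[N_{t+h}\mid\mathcal F_t]\le e^{\beta h}N_t$. So \eqref{mono} follows from Jensen's inequality and concavity in $\theta$. Let $\mathsf P_u$ be the heat semigroup and $r=t\wedge1$. Then
\[
v(t)=\mathsf P_rv(t-r)+\int_0^r\mathsf P_u[bv(1-v)(t-u)]\,du .
\]
For $f\ge0$ we have $|\nabla\mathsf P_uf|\le Cu^{-1/2}\mathsf P_{2u}f$. Also $\mathsf P_{2u}v(t-u)\le v(t+u)\le e^\beta v(t)$ for $u\le r$. The first term above is constant if $t\le1$. The gradient bound follows.
\end{proof}

\begin{lemma}[Growth in clearings]\label{grow}
The following holds $\mathbf P$-almost surely.
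\begin{itemize}
\item[(a)] For all $\theta$ and $t$: if $u\ge u_0$ and $v(t,0)\ge e^{-u}$, then $v(t+C_1u,x)\ge1-e^{-\sqrt u}>\frac12$ for $|x|\le u$.
\item[(b)] For $\delta>0$ there is $\tau_0$ such that, for $\tau_0\le\tau\le t$ and $\theta=\theta_t$,
\[
z_\tau(t,0)\ge\big(\beta-(1+\delta)\lambda(\tau)\big)\tau .
\]
\end{itemize}
\end{lemma}
\begin{proof}
Let $B(y,R)$ be a clearing, and let $\phi$ be its principal Dirichlet eigenfunction with $\phi(y)=\max\phi=1$. Take $\eta>0$ such that $\gamma:=\beta-\lambda_d/R^2-\beta\eta>0$. For $A>0$, the function $\min\{\eta,Ae^{\gamma r}\}\phi$ is a subsolution of \eqref{kpp} in the clearing. By comparison and Lemma \ref{basic},
\begin{equation}\label{sub}
v(t+r,y)\ge\min\{\eta,\ e^{\gamma r-C_0R}\,v(t,y)\}.
\end{equation}

(a) For $y\in G\cap B(0,3u)$ we have $v(t,y)\ge e^{-(1+3C_0)u}$. Use \eqref{sub} with $R=R_1$, $\eta=\frac14$ and $\gamma=\beta/2$. For a suitable $C_1$, it shows that $v\ge\frac14$ on $G\cap B(0,3u)$ from time $t+(C_1-1)u$ on. Now $1-v$ solves the heat equation with killing rate $bv$, so Lemma \ref{env}(b) gives the claim.

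(b) Let $\ell=\tau/(\log\tau)^3$, $\eta=1/\ell$ and $u=(C_0+1)\ell$. Take the clearing of Lemma \ref{env}(a) with $\delta/2$ in place of $\delta$. Since $v(t,0)=\frac12$, part (a) forces $v(t-C_1u,0)<e^{-u}$. Hence $v(t-C_1u,y)<e^{-\ell}<\eta$. Applying \eqref{sub} between the times $t-\tau$ and $t-C_1u$ gives $z_\tau(t,y)\ge\gamma(\tau-C_1u)-C_0\ell$. Finally $z_\tau(t,0)\ge z_\tau(t,y)-2C_0\ell$ and $\ell=o(\tau\lambda(\tau))$.
\end{proof}

Taking $\tau=t$ in (b), and using $\theta_t\le\log2$ for bounded $t$, we get for every $\delta>0$
\begin{equation}\label{theta}
\theta_t\le Ce^{-(\beta-\delta)t},\qquad t\ge0 .
\end{equation}

\subsection{The spine.}
Fix $\theta$ and $(t,x)$. For a function $f$ of time and space write $f[u]:=f(t-u,W_u)$, and abbreviate $\int_0^ub(W_r)v[r]\,dr$ to $\int_0^ubv$. By \eqref{kpp}, the formula
\begin{equation}\label{spine}
\frac{d\Q^{t,x}}{d\mathbb P_x}\Big|_{\mathcal G_u}=\exp\Big(\int_0^ub(1-v)\Big)\frac{v[u]}{v(t,x)},\qquad0\le u\le t,
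\end{equation}
defines a probability measure $\Q=\Q^{t,x}_\theta$, under which we call $W$ the \emph{spine}. We write $\Q[\cdot]$ for expectation. Given $\mathcal G_u$, the future of the spine has law $\Q^{t-u,W_u}$.

By Lemma \ref{basic}, the logarithm of the density \eqref{spine} is at most $\beta u+C_0|W_u-x|$ in absolute value. Gaussian estimates therefore give a constant $C_2$ such that
\begin{equation}\label{speed}
\Q\Big(\sup_{r\le u}|W_r-x|\ge C_2u\Big)\le e^{-u},\qquad1\le u\le t .
\end{equation}
Let $Q_y:=y+[0,1)^d$ for $y\in\Z^d$. The same estimates apply to $\sum_{i<n}|W_{i+1}-W_i|$. So we may choose $C_2$ such that, for integers $1\le n\le t$,
\begin{equation}\label{animal}
\Q\Big(W_0,\dots,W_n\in\bigcup_{y\in\mathcal A}Q_y\text{ for a connected }\mathcal A\subset\Z^d,\ |\mathcal A|\le C_2n\Big)\ge1-e^{-n}.
\end{equation}

The next lemma says that, at most points of the spine, $v$ has been growing at a constant exponential rate for a long time. It is a quantitative relative of the zero--two law \cite{De76}, and of the fact that minimal positive ancient solutions of the heat equation are exponential in time \cite{KT85}.

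\begin{lemma}[Steady growth along the spine]\label{steady}
In every environment, and for all $\theta,t,x$, the following holds.
\begin{itemize}
\item[(a)] For $0\le u\le t-\tau$, the process $e^{-z_\tau[u]}$ is a $\Q$-supermartingale, and $z_\tau[u]$ is a $\Q$-submartingale.
\item[(b)] Let $1/h$, $\tau$ and $m$ be positive integers with $m+\tau\le t$. Then
\[
\frac1m\sum_{u=0}^{m-1}\Q\Big|\frac{z_h[u]}h-\frac{z_\tau[u]}\tau\Big|\le C\Big(\frac\tau m\Big)^{1/(d+2)},
\]
where $C$ depends only on $d,\beta,h$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The function $\tilde v(t,x)=v(t-\tau,x)$ solves the KPP equation, and $\tilde v\le v$. Hence
\[
\tilde v(t,x)=\mathbb E_x\big[e^{\int_0^ub(1-\tilde v)}\tilde v[u]\big]\ge v(t,x)\,\Q\big[(\tilde v/v)[u]\big].
\]
Use the Markov property, and then Jensen's inequality.

(b) For $0\le\ell\le\tau$ define
\[
\xi_\ell(r,y):=z_\ell(r,y)-z_\ell(r-h,y)=z_h(r,y)-z_h(r-\ell,y).
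\]
Fix $(r,y)$ and put $\eta=|\xi_\ell(r,y)|\le\beta$. Under $\Q^{r,y}$ let $\zeta=z_\ell(r-h,W_h)-z_\ell(r,y)$. By (a), $\Q[e^{-\zeta}]\le1$, so
\[
\Q[\zeta]\ge\Q[e^{-\zeta}-1+\zeta].
\]
The integrand on the right is non-negative, and it is at least $c\eta^2$ when $|\zeta|\ge\eta/2$. As $z_\ell$ is $2C_0$-Lipschitz in space, $|\zeta|\ge\eta/2$ whenever $|W_h-y|\le\eta/(4C_0)$. By \eqref{spine} this event has probability at least $c\eta^d$. Thus $\Q[\zeta]\ge c\eta^{d+2}$.

Apply this at the points $(t-u,W_u)$. The submartingale $z_\ell[\cdot]$ takes values in $[0,\beta\tau]$, so its expected increments over the intervals $[u,u+h]$ add up to at most $\beta\tau$. Hence
\[
\sum_{u<m}\Q\big[|\xi_\ell[u]|^{d+2}\big]\le C\tau .
\]
Finally, $z_h/h-z_\tau/\tau=\tau^{-1}\sum_{0\le i<\tau/h}\xi_{ih}$. H\"older's inequality finishes the proof.
\end{proof}

\subsection{Marks.}
We sample by Poissonization, a standard device in the study of genealogies (compare \cite{HJR20}). Give each particle alive at time $t$ an independent Poisson$(\theta)$ number of marks, and let $J$ be the total number. Then $v(t,x)=P_x(J\ge1)$. Put $\pi_j(t,x):=P_x(J=j\mid J\ge1)$. Thinning the marks shows that, for $0<p<1$ and $w=1-p$,
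\begin{equation}\label{gf}
\frac{v_{p\theta}}{v_\theta}-p=\sum_{j\ge2}\pi_j\,(w-w^j).
\end{equation}

\begin{lemma}\label{marks}
For $s\le t$ and $j\ge1$,
\begin{align}
\chi_j(s,t)&=j\int_0^\infty v_\theta(t,0)\,\Q_\theta^{t,0}\big[e^{-\int_0^sbv}\pi_j[s]\big]\frac{d\theta}\theta,\label{chi}\\
\pi_1(t,x)&=\Q^{t,x}\big[e^{-\int_0^sbv}\pi_1[s]\big].\label{pi1}
\end{align}
\end{lemma}
\begin{proof}
Consider the event that $J=j$ and all marks descend from a single particle alive at time $s$. In the many-to-one formula, a line of descent has weight $e^{\int_0^s b}$ and sheds side branches at rate $2b$. A side branch born at time $r$ carries a mark with probability $v[r]$. So the event has probability
\[
\mathbb E_x\big[e^{\int_0^sb(1-2v)}(v\pi_j)[s]\big]=v(t,x)\,\Q^{t,x}\big[e^{-\int_0^sbv}\pi_j[s]\big].
\]
For $j=1$ this is \eqref{pi1}. The probability also equals $E_x\sum_i(\theta N^i)^je^{-\theta N_t}/j!$. For $x=0$, the integral of this expression against $d\theta/\theta$ is $\chi_j(s,t)/j$.
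\end{proof}

\section{Proofs of Theorems \ref{T1}--\ref{T3}}
\subsection{Proof of Theorems \ref{T1}(i) and \ref{T2}(i).}
Let $\tau=y/\beta$ be large and let $\delta>0$. If $\tau\le t$, then \eqref{mono} and Lemma \ref{grow}(b) give
\[
v_{\theta_te^{-y}}(t,0)\le v_{\theta_t}(t-\tau,0)\le e^{-y+\delta\tau}.
\]
If $\tau>t$, the left side is at most $\theta_te^{-y}e^{\beta t}\le Ce^{-y+\delta\tau}$, by \eqref{theta}. Since $P(N_t\ge e^yM_t)\le2v_{\theta_te^{-y}}(t,0)$, the moment bound follows.

Next fix $s$ and $x$, and put $u=(y/\beta-s)/C_1$. For large $y$ and all $t\ge s$, \eqref{mono} and Lemma \ref{grow}(a) give
\begin{equation}\label{lower}
E_x\,e^{-\theta_te^yN_{t-s}}\le1-v_{\theta_t}(t+y/\beta-s,x)\le e^{-\sqrt u}.
\end{equation}
With $s=0$ and $x=0$ this completes Theorem \ref{T1}(i). Given $\mathcal F_s$, it shows that each of the finitely many variables $N^i/M_t$ is bounded away from $0$ in probability, uniformly in $t$. As $N_t/M_t$ is tight, Theorem \ref{T2}(i) follows. \qed

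\medskip
We record a consequence. For large $y$,
\begin{equation}\label{cut}
\text{the part of \eqref{chi} with }|\log(\theta/\theta_t)|>y\text{ is at most }Ce^{-c\sqrt y}.
\end{equation}
Indeed, the integrand is at most $P(J=j)$. For small $\theta$ use $P(J=j)\le E(\theta N_t)^{1/2}\le C(\theta/\theta_t)^{1/2}$. For large $\theta$ use \eqref{lower} and the Gamma tail bound
\[
j\int_\Theta^\infty P(J=j)\,\frac{d\theta}\theta\le2^jE\,e^{-\Theta N_t/2}.
\]

\subsection{Proof of Theorem \ref{T2}(ii).}\label{S42}
We work under $\Q=\Q_\theta^{t,0}$, where
\begin{equation}\label{range}
t\ge4s/3,\qquad|\log(\theta/\theta_t)|\le(\log s)^2 .
\end{equation}
Let $U_s$ be uniform on the integers in $[s,9s/8]$ and independent of $W$. A statement about functions of time and space holds \emph{typically at scale $s$} if it holds at the point $(t-U_s,W_{U_s})$ outside an event of probability $s^{-c}$. This is required for all large $s$, uniformly in \eqref{range}, with some $c>0$ that may depend on the fixed parameters. Below, $\delta\in(0,1)$ is arbitrary, and
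\[
\kappa:=\beta-z_1\ge0,\qquad h:=1/k,\qquad p:=e^{-\beta h},
\]
where $k$ is a fixed integer large enough that $p\ge\frac12$.

\medskip\noindent\emph{Step 1: the growth rate on the spine.}
Fix $\epsilon\in(0,\frac12)$ and let $\tau=\lfloor s^{1-\epsilon}\rfloor$. By Lemma \ref{steady}(b) and Markov's inequality, typically at scale $s$,
\begin{equation}\label{same}
|z_h/h-z_1|\le s^{-c},\qquad|z_\tau/\tau-z_1|\le s^{-c}.
\end{equation}
Replacing $\theta$ by $\theta_t$ changes $z_\tau(t,0)$ by at most $(\log s)^2$. By Lemma \ref{steady}(a), $z_\tau[U_s]\ge z_\tau(t,0)-\log s$ with probability at least $1-1/s$. Now use Lemma \ref{grow}(b), and note that $\lambda(\tau)/\lambda(s)$ is close to $1$ when $\epsilon$ is small. This gives the first of the following bounds, typically at scale $s$:
\begin{equation}\label{kappa}
\kappa\le(1+\delta)\lambda(s),\qquad1-\pi_1\le C\lambda(s).
\end{equation}
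For the second, \eqref{mono} gives $v_{\theta e^{-\beta}}/v_\theta-e^{-\beta}\le e^{-z_1}-e^{-\beta}\le\kappa$. By \eqref{gf}, the left side is at least $e^{-\beta}(1-e^{-\beta})(1-\pi_1)$.

\medskip\noindent\emph{Step 2: comparing $t$ with $\theta$ near the end of the spine.}
Let $v'(r,y)=v_\theta(r-h,y)$ and $v''=v_{p\theta}$. By \eqref{mono}, $pv\le v''\le v'\le v$. Put
\[
\Gamma:=\frac{v'-v''}v=e^{-z_h}-\frac{v_{p\theta}}{v_\theta}\in[0,1].
\]
We claim that, typically at scale $s=3t/4$,
\begin{equation}\label{late}
|\Gamma-ph\lambda(t)|\le\delta\lambda(t).
\end{equation}

Let $\tau=\lfloor s^{3/4}\rfloor$. For $|y|\le2C_2t$, split the Feynman--Kac formula according to whether $W$ leaves $B(0,(2C_2+1)t)$. By Lemma \ref{env}(c),
\[
E_yN_\tau\le Ce^{\beta\tau}\big(t^{d/2}e^{-(1-o(1))\lambda(t)\tau}+e^{-ct}\big).
\]
By Jensen's inequality and concavity, $z_\tau(\tau,y)\le\log E_yN_\tau\le(\beta-(1-o(1))\lambda(t))\tau$. For $u=U_s$, Lemma \ref{steady}(a) gives $z_\tau[u]\le\Q[z_\tau[t-\tau]\mid\mathcal G_u]$. Using \eqref{speed} before and after time $u$, we conclude that typically $z_\tau\le(\beta-(1-o(1))\lambda(t))\tau$. With \eqref{same} and \eqref{kappa}, this shows that typically $|e^{-z_h}-p-ph\lambda(t)|\le\frac\delta2\lambda(t)$.

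At this scale the remaining time $r=t-U_s$ is at most $t/4$, and $\theta\le e^{-3\beta t/4}$ by \eqref{theta}. Comparison with a Yule process gives $E_yN_r^2\le2e^{\beta t/2}$. Hence $v_\theta(r,y)=\theta E_yN_r\,(1+O(e^{-\beta t/4}))$, and likewise for $p\theta$. So $v_{p\theta}/v_\theta=p+O(e^{-\beta t/4})$, and \eqref{late} follows.

\medskip\noindent\emph{Step 3: carrying the comparison back to scale $s$.}
The difference $v'-v''$ solves the linear equation with potential $b(1-v'-v'')$. Since $p\ge\frac12$, we have $0\le v'+v''-v\le v$. So for $u\le u'\le t-h$,
\begin{equation}\label{back}
\Gamma[u]=\Q\big[e^{-I}\,\Gamma[u']\mid\mathcal G_u\big],\qquad0\le I\le\int_u^{u'}bv .
\end{equation}
By \eqref{pi1}, $\Q[1-e^{-I}\mid\mathcal G_u]\le1-\pi_1[u]$.

From now on let $t\ge2s$. Take $u=U_s$ and an independent $u'=U_{3t/4}$. By Markov's inequality, outside an event of probability $t^{-c}$, the conditional probability given $(u,\mathcal G_u)$ that \eqref{late} fails at time $u'$ is at most $t^{-c}$. Together with \eqref{kappa} this gives, typically at scale $s$,
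\begin{equation}\label{early}
|\Gamma-ph\lambda(t)|\le2\delta\lambda(t).
\end{equation}

\medskip\noindent\emph{Step 4: the number of marks.}
By \eqref{same}, \eqref{kappa} and \eqref{early}, typically at scale $s$,
\[
\Big|\frac{v_{p\theta}}{v_\theta}-p-ph(\kappa-\lambda(t))\Big|\le3\delta\lambda(s).
\]
With $w=1-p$ we have $\beta ph=-(1-w)\log(1-w)=\sum_{j\ge2}(w-w^j)/(j(j-1))$. By \eqref{gf}, the function
\[
f(w):=\frac1{\lambda(s)}\sum_{j\ge2}\Big(\pi_j-\frac{\kappa-\lambda(t)}{\beta j(j-1)}\Big)(w-w^j)
\]
therefore typically satisfies $|f(w_k)|\le3\delta$ at $w_k=1-e^{-\beta/k}$. By \eqref{kappa} it is analytic in the unit disc and bounded there by a fixed constant.

The points $w_k$ accumulate at $0$. By Montel's theorem and the identity theorem, a given Taylor coefficient of such a function is as small as we like once $f$ is small enough at sufficiently many (finitely many) of the $w_k$. Since $\delta$ was arbitrary, we obtain for each $j\ge2$ and $\delta>0$, typically at scale $s$,
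\begin{equation}\label{pij}
\Big|\frac{\pi_j}{\pi_1}-\frac{\kappa-\lambda(t)}{\beta j(j-1)}\Big|\le\delta\lambda(s).
\end{equation}
The division by $\pi_1$ is harmless, by \eqref{kappa}.

\medskip\noindent\emph{Step 5: integration over $\theta$.}
Use \eqref{chi} at time $U_s$. By \eqref{cut} with $y=(\log s)^2$, the values of $\theta$ outside \eqref{range} contribute $O(s^{-c})$. The atypical events contribute $O((\log s)^2s^{-c})$. On the rest, insert \eqref{pij}. The remaining weight $v_\theta(t,0)e^{-\int_0^{U_s}bv}\pi_1[U_s]\,d\Q_\theta\,d\theta/\theta$ has total mass $1-o(1)$ there, by the case $j=1$ of \eqref{chi} and \eqref{cut}. So \eqref{kappa} yields
\begin{equation}\label{avg}
\text{the average of }\chi_j(U_s,t)\text{ is at most }\frac{\lambda(s)-\lambda(t)}{\beta(j-1)}+o(\lambda(s))
\end{equation}
for $t\ge2s$. Apply this with $s/2$ in place of $s$. Since $U_{s/2}\le s$ and $\chi_j(\cdot,t)$ is non-increasing, \eqref{main} follows. \qed

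\subsection{Proof of Theorem \ref{T1}(ii).}
Given $\mathcal F_s$, the variables $N^i$ are independent. For $x,y>0$ we have $(1-e^{-x})e^{-y}\le x/(x+y)$. So the Efron--Stein inequality gives, for every $\theta$,
\[
E\operatorname{Var}\big(e^{-\theta N_t}\mid\mathcal F_s\big)\le E\sum_i\big(1-e^{-\theta N^i}\big)^2e^{-2\theta(N_t-N^i)}\le\chi_2(s,t).
\]
By Theorem \ref{T2}(ii), $e^{-\theta_tN_t}$ is therefore within $L^2$-distance $C\lambda(s)^{1/2}$ of
\[
E\big[e^{-\theta_tN_t}\mid\mathcal F_s\big]=\prod_i\big(1-v_{\theta_t}(t-s,x_i)\big),
\]
uniformly in $t\ge s$. The functions $v_{\theta_t}(t-s,\cdot)$ are uniformly Lipschitz. Choose a subsequence along which they converge pointwise for every integer $s$. Then the products converge in $L^2$, so $e^{-\theta_tN_t}$ is Cauchy in $L^2$. By part (i), its limit lies in $(0,1)$ almost surely. \qed

\subsection{Proof of Theorem \ref{T3}(i).}\label{S44}
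The missing ingredient is a lower bound on $\kappa$.

\begin{proposition}\label{dense}
There is $\nu_1$ such that for $\nu\ge\nu_1$, almost every environment, $\delta\in(0,\frac13)$ and all large integers $S$, the following holds. If $t\ge2S$, $|x|\le S$ and $v(t,x)\ge e^{-S/\log S}$, then for all integers $\tau\in[S^{1/2},S^{4/5}]$,
\[
z_\tau(t,x)\le\big(\beta-(1-3\delta)\lambda(S)\big)\tau .
\]
\end{proposition}

Let us first deduce the theorem. If $s>t/(\log t)^3$, then $\lambda(s)-\lambda(t)=o(\lambda(s))$ and \eqref{main} suffices. Otherwise put $S=\lceil s(\log s)^2\rceil$ and $\tau=\lfloor s^{3/4}\rfloor$. By \eqref{speed}, \eqref{range} and Lemma \ref{basic}, typically $|W_{U_s}|\le Cs$ and $v[U_s]\ge e^{-Cs}$. So the proposition applies at $(t-U_s,W_{U_s})$. With \eqref{same} it shows that $\kappa\ge(1-4\delta)\lambda(s)$ typically at scale $s$. Step 5 now gives equality in \eqref{avg}. Since $U_s\ge s$, this is the required lower bound on $\chi_j(s,t)$. \qed

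\begin{proof}[Proof of Proposition \ref{dense}]
Suppose that the conclusion fails. We show that $\log v$ then increases linearly along the spine, which is impossible because $v\le1$. Apart from the exponent in \eqref{few}, all constants in this proof depend only on $d$ and $\beta$. Put
\[
\mu=(1-\delta)\lambda(S),\quad n=\lceil(\log S)^{2d+5}\rceil,\quad m=n\lfloor S/n\rfloor,\quad B=B(0,(C_2+2)S).
\]

\medskip\noindent\emph{Step 1: most times are fast.}
Call an integer $u\in[0,m)$ \emph{fast} if $z_i[u]\ge(\beta-\mu)i$ for $i=1,\dots,n$. By Lemma \ref{steady}(a) and the maximal inequality, $z_\tau[u]\ge(\beta-(1-2\delta)\lambda(S))\tau$ for all $u\le m$, with probability at least $1-e^{-\delta\lambda(S)\tau}$. Apply Lemma \ref{steady}(b) with $h=1$, both to $\tau$ and to each $i\le n$. For large $S$ we get
\begin{equation}\label{few}
\Q\big[\#\{u<m:u\text{ is not fast}\}\big]\le S^{1-c}.
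\end{equation}

\medskip\noindent\emph{Step 2: the drift of $\log v$.}
Let $\mathsf H(r,y)\ge0$ be the relative entropy of $\Q^{r,y}$ with respect to $\mathbb P_y$ on $\mathcal G_1$. By \eqref{spine},
\begin{equation}\label{drift}
\Q^{r,y}\big[\log v(r-1,W_1)\big]-\log v(r,y)\ge\mathsf H(r,y)-\Q^{r,y}\Big[\int_0^1b(W_u)\,du\Big]\ge-\beta .
\end{equation}
Let $r_0=\beta/(4C_0)$. Suppose that $z_1(r,y)\ge\beta/2$ and $B(y,r_0)\subset K$. On the event that $W$ stays in $B(y,r_0)$ until time $1$, the density \eqref{spine} is at most $e^{-\beta/4}$. Pinsker's inequality then gives $\mathsf H(r,y)\ge2c_*$ for a constant $c_*>0$.

Choose $L_0\ge r_0$ such that the spine moves a distance $L_0$ within unit time with probability at most $c_*/\beta$, from any starting point. Call $y\in\Z^d$, and the cube $Q_y$, \emph{covered} if the $L_0$-neighbourhood of $Q_y$ lies in $K$. If $u$ is fast and $W_u$ lies in a covered cube, then by \eqref{drift} the conditional mean of $\log v[u+1]-\log v[u]$ is at least $c_*$. Call all other integers $u\in[0,m)$ \emph{bad}. We obtain
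\begin{equation}\label{contra}
0\ge\Q\big[\log v[m]\big]\ge-\frac S{\log S}+c_*m-(c_*+\beta)\,\Q[\#\{\text{bad times}\}].
\end{equation}

\medskip\noindent\emph{Step 3: a fast spine does not linger.}
Let $H_B$ be $H$ with Dirichlet conditions on $\partial B$. By Lemma \ref{env}(c), its spectrum lies above $(1-\delta/2)\lambda(S)$. Put
\[
g(y):=\big\langle1_{Q_y},(H_B-\mu)^{-1}1_{Q_y}\big\rangle .
\]
Let $Q_y$ meet $B(0,(C_2+1)S)$, and suppose that $W_u=x'\in Q_y$ at a fast time $u$. For $i\le n$, consider the event that $W_{u+i}\in Q_y$ and that $W$ stays in $B$ during $[u,u+i]$. By \eqref{spine} and Lemma \ref{basic}, its conditional probability is at most
\[
e^{C_0\sqrt d}\,e^{\beta i-z_i[u]}\,(e^{-iH_B}1_{Q_y})(x')\le Ce^{\mu i}(e^{-iH_B}1_{Q_y})(x').
\]
For $i\ge1$, the parabolic Harnack inequality bounds $(e^{-iH_B}1_{Q_y})(x')$ by $C\langle1_{Q_y},e^{-(i+1)H_B}1_{Q_y}\rangle$. By the spectral theorem, the sum of these probabilities over $0\le i\le n$ is at most $C(1+g(y))$.

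The appendix proves the following. Given $\eta>0$, there is $\nu_1$ such that for $\nu\ge\nu_1$, almost surely and for large $S$, we have $g\le(\log S)^3$ and
\begin{equation}\label{green}
\sum_{y\in\mathcal A,\ y\text{ not covered}}(1+g(y))\le\eta n
\end{equation}
for every connected $\mathcal A\subset\Z^d$ that meets $B$ and has $|\mathcal A|\le C_2n$.

Divide $[0,m)$ into blocks of $n$ integer times. By \eqref{few}, the blocks containing a time that is not fast contribute $o(m)$ to the expected number of bad times. By \eqref{speed}, so does the event that $W$ leaves $B(0,(C_2+1)S)$ before time $S$. To count the remaining bad times in a block, apply the estimate above at the first integer time in the block at which $W$ lies in $Q_y$, for each uncovered $y$. Their expected number is at most $C$ times the expectation of $\sum(1+g(y))$, summed over the uncovered cubes visited at integer times in the block. By \eqref{animal} and \eqref{green}, this is at most $C\eta n+o(n)$.

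Thus $\Q[\#\{\text{bad times}\}]\le C\eta m+o(m)$. For a small $\eta$, depending only on $d$ and $\beta$, this contradicts \eqref{contra}.
\end{proof}

\subsection{Proof of Theorem \ref{T3}(ii).}
Let $\rho=\mathbf P(0\in K)$ and $A=10C_2^2/\beta$. Choose $\nu_0$ so that $3\rho A\le1/20$ for $\nu\le\nu_0$. We claim that, for large $u$ and all $t\ge u$,
\begin{equation}\label{cone}
v_{\theta_t}(t-u,x)\le e^{-\beta u/4},\qquad|x|\le C_2u .
\end{equation}

Let $f=v_{\theta_t}(t-u,\cdot)$. Lemma \ref{grow}(b) gives $f(0)\le e^{-\beta u/2}$. By \eqref{mono} we have $\partial_tv\le\beta v$, so $\frac12\Delta f\le(V+\beta f)f$. By Kato's inequality, $\tilde f=f\wedge\rho$ satisfies $\frac12\Delta\tilde f\le(V+\beta\rho)\tilde f$ in the sense of distributions. With $n=Au$, it follows that
\[
f(0)\ge\mathbb E_0\Big[e^{-\int_0^n(V(W_r)+\beta\rho)dr}\,\tilde f(W_n);\ |W_n-x|\le1\Big].
\]

By Hoeffding's inequality for finite-range fields and the Borel--Cantelli lemma, for large $n$ the set $K$ has density at most $2\rho$ in every lattice cube of side $\lceil n^{1/8}\rceil$ that meets $B(0,n^2)$. At times in $[\sqrt n,n-\sqrt n]$, a Brownian bridge of duration $n$ has variance at least $\sqrt n/2$. So the bridge from $0$ to any point of $B(x,1)$ spends expected time at most $(2\rho+o(1))n$ in $K$. Jensen's inequality and Lemma \ref{basic} give
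\[
f(0)\ge\tilde f(x)\exp\Big(-\frac{C_2^2u^2}{2n}-3\beta\rho n-o(u)\Big)\ge\tilde f(x)\,e^{-\beta u/10-o(u)} .
\]
Hence $\tilde f(x)\le e^{-\beta u/4}<\rho$, which proves \eqref{cone}.

Now let $\theta\le e^{\beta s/8}\theta_t$. By \eqref{cone} and \eqref{speed}, $\Q[v[u]]\le e^{-\beta u/8}+e^{-u}$ for $s\le u\le t$. Also $1-\pi_1(0,\cdot)\le\theta$. So \eqref{pi1} and \eqref{theta} give
\[
\Q[\pi_2[s]]\le\Q[1-\pi_1[s]]\le\theta+\Q\Big[\int_s^tbv\Big]\le Ce^{-cs}.
\]
Insert this in \eqref{chi}, and use \eqref{cut} with $y=\beta s/8$. \qed

\subsection{Proof of Theorem \ref{T1}(iii).}
Convergence would produce an eternal solution of the KPP equation that prefers no direction. We show that no such solution exists.

\medskip\noindent\emph{Step 1: a cocycle.}
For $x\in\Z^d$, let $M_t(x)$ and $u_0(x)$ be defined as $M_t$ and $u_0$, with the origin moved to $x$. Almost surely $u_0(x)=o(|x|)$. Put $\sigma_t(x)=\log(M_t(x)/M_t)$. By Lemma \ref{grow}(a) and \eqref{mono},
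\begin{equation}\label{coc}
|\sigma_t(x)|\le\beta C_1\max\{|x|,u_0(0),u_0(x)\}.
\end{equation}
Let $\Omega'$ be the set of environments in which $\sigma(x)=\lim_t\sigma_t(x)$ exists for all $x\in\Z^d$. It is invariant under lattice shifts, so it has probability $0$ or $1$.

If it has probability $1$, then $\sigma$ is an additive cocycle. Its increments have all moments by \eqref{coc}, and they have mean zero by reflection symmetry. By the theorem of Boivin and Derriennic \cite{BD91}, a cocycle over an ergodic $\Z^d$-action with centred increments in $L^q$, $q>d$, is almost surely $o(|x|)$. So in both cases $\sigma(x)=o(|x|)$ almost surely on $\Omega'$.

Fix an environment outside all the null sets met so far and their lattice shifts. Suppose that $N_t/m_t$ converges in probability to a limit in $(0,\infty)$.

\medskip\noindent\emph{Step 2: the limiting solution.}
The Laplace transform of the limit is strictly decreasing, so $\theta_tm_t$ converges. Thus $\theta_tN_t$ converges in probability to some $Y\in(0,\infty)$.

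Let $h$ and $p$ be as in Section \ref{S42}, and take $\theta=\theta_t$. By \eqref{back} and \eqref{late}, $\Gamma(t,0)\to0$. This means that $Ee^{-\theta_tN_{t-h}}-Ee^{-p\theta_tN_t}\to0$, and hence $\theta_t/\theta_{t-h}\to e^{-\beta h}$. By iteration and monotonicity this limit holds for all $h\ge0$.

On the event that there is no branching before time $1$, the position $x$ of the particle has a positive density, and $E[e^{-q\theta_tN_t}\mid\mathcal F_1]=1-v_{q\theta_t}(t-1,x)$. By equicontinuity, $v_{q\theta_t}(t-1,x)$ converges for all $x$ and all $q>0$. Therefore the limits
\[
\Phi(q,x):=\lim_tv_{q\theta_t}(t,x),\qquad\Psi(s,x):=\lim_tv_{\theta_t}(t-s,x)=\Phi(e^{-\beta s},x)
\]
exist, and $\Psi(-s,x)$ solves the KPP equation.

For $x\in\Z^d$, by \eqref{coc} and part (ii), $\theta_tN_t$ converges in $P_x$-probability along a subsequence to some $Y_x\in(0,\infty)$. So $\Phi(q,x)=1-E_xe^{-qY_x}$ is strictly increasing in $q$. Every limit point $q$ of $e^{-\sigma_t(x)}$ solves $\Phi(q,x)=\frac12$. Hence the environment belongs to $\Omega'$, and $\sigma(x)=o(|x|)$.

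Lemma \ref{grow}(a), centred at $x$, gives $\Psi(s,x)\le e^{|\sigma(x)|-s/C_1}$ for $s\ge C_1u_0(x)$. With Lemma \ref{basic}, we conclude that for every $A$ there is $s_0(A)$ such that
\begin{equation}\label{small}
\Psi(s,x)\le e^{-s/(2C_1)}\qquad\text{for }s\ge s_0(A),\ x\in\R^d,\ |x|\le As .
\end{equation}

\medskip\noindent\emph{Step 3: the mean of $Y_x$ is subexponential.}
Fix $\epsilon>0$. Let $x\in\Z^d$ be large and put $s=\epsilon|x|$. Let $\psi(n)=E_x\sum_i\Psi(s+n,x_i)$, where the sum is over the particles alive at time $n$. Duhamel's formula gives
\[
\psi(n)=\Psi(s,x)+\int_0^n\mathbb E_x\big[e^{\int_0^ub}\,b(W_u)\Psi(s+u,W_u)^2\big]\,du .
\]
Choose $A_0$ such that $e^{\beta u}\mathbb P_0(|W_u|>A_0u)\le Ce^{-u}$. By \eqref{small} with $A=A_0+1/\epsilon$, the integrand is at most $\beta e^{-u/(2C_1)}\psi(u)+Ce^{-u}$. Gronwall's lemma gives $\sup_n\psi(n)\le C$, with $C$ independent of $x$.

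Since $Y_x$ is $\mathcal F_\infty$-measurable, almost surely as $n\to\infty$ through the integers,
\[
\prod_i\big(1-\Psi(s+n,x_i)\big)=E_x\big[\exp(-e^{-\beta s}Y_x)\mid\mathcal F_n\big]\longrightarrow\exp(-e^{-\beta s}Y_x).
\]
By the Borel--Cantelli lemma, eventually all particles at time $n$ are within distance $A_0n$ of $x$. By \eqref{small}, every $\Psi(s+n,x_i)$ is then at most $\frac12$. So $e^{-\beta s}Y_x\le2\liminf_n\sum_i\Psi(s+n,x_i)$, and Fatou's lemma gives $E_xY_x\le Ce^{\beta\epsilon|x|}$.

Now $\Psi(u,x)\le e^{-\beta u}E_xY_x$. By Lemma \ref{basic}, it follows that
\[
\Psi(u,x)\le C_\epsilon\,e^{-\beta u+\beta\epsilon|x|}\qquad\text{for all }u\ge0,\ x\in\R^d .
\]

\medskip\noindent\emph{Step 4: the contradiction.}
Stop the Feynman--Kac formula for $\Psi$ at $T_L\wedge n$ and let $n\to\infty$. This gives
\[
\tfrac12=\Psi(0,0)\le C_\epsilon\,e^{\beta\epsilon L}\,\mathbb E_0\exp\Big(-\int_0^{T_L}V(W_r)\,dr\Big).
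\]
If $\beta\epsilon<c_0$, the right side tends to $0$ as $L\to\infty$, by Lemma \ref{env}(d). \qed

\section{Appendix: Proof of the bound (\ref{green})}
We keep the notation of Section \ref{S44}. The constants here do not depend on $\nu$ or $\delta$. Let $q$ be the probability that a site is not covered, so that $q\to0$ as $\nu\to\infty$. Whether $y$ is covered depends only on the Poisson points at distance less than $k_0/2$ from $y$, for a fixed integer $k_0$. Let $D(y)$ be the least $k\ge0$ such that $y+ke_1$ is covered. Then
\[
\mathbf P(D(y)\ge k)\le q^{k/k_0}.
\]
Put $k_S=\lceil(\log\log S)^2\rceil$ and $L_1=\lceil(\log S)^2\rceil$. Call $y$ \emph{exceptional} if $D(y')>k_S$ for some $y'$ with $|y'-y|_\infty\le L_1$.

\subsection*{A deterministic bound}
For $f\in H^1_0(B)$ let $\mathcal E(f)=\int(\frac12|\nabla f|^2+Vf^2)$ and $\Theta(f)=\mathcal E(f)-\mu\|f\|_2^2$. By Lemma \ref{env}(c), $\Theta(f)\ge\frac12\delta\lambda(S)\|f\|_2^2$. Hence, for large $S$,
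\[
g(y)\le\sup_f\frac{\int_{Q_y}f^2}{\Theta(f)}\le(\log S)^3 .
\]
Integrating $\partial_1f$ along the row of cubes from $Q_y$ to the covered cube $Q_{y+D(y)e_1}$ gives
\begin{equation}\label{row}
\int_{Q_y}f^2\le C(1+D(y))\sum_{k=0}^{D(y)}\int_{Q_{y+ke_1}}\Big(\tfrac12|\nabla f|^2+Vf^2\Big).
\end{equation}

Suppose that $y$ is not exceptional. Choose $\varphi_1,\varphi_2$ with $\varphi_1^2+\varphi_2^2=1$ and $|\nabla\varphi_i|\le C/L_1$, such that $\varphi_1=1$ on $Q_y$ and $\varphi_1$ vanishes outside $B(y,L_1-1)$. For large $S$,
\[
\Theta(\varphi_1f)\le\Theta(\varphi_1f)+\Theta(\varphi_2f)\le\Theta(f)+CL_1^{-2}\|f\|_2^2\le2\Theta(f).
\]
Summing \eqref{row} over the cubes that meet the support of $\varphi_1$ gives $\|\varphi_1f\|_2^2\le Ck_S^2\,\mathcal E(\varphi_1f)$. As $\mu k_S^2\to0$, we get $\Theta(\varphi_1f)\ge\frac12\mathcal E(\varphi_1f)$. Applying \eqref{row} once more to $\varphi_1f$ yields
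\begin{equation}\label{gD}
g(y)\le C(1+D(y))\qquad\text{if $y$ is not exceptional.}
\end{equation}

\subsection*{Counting}
We use a standard argument for greedy lattice animals \cite{CGGK93,Ma02}; such animals were used to bound Brownian crossing times in \cite{Sz95}. Suppose that each site $y$ is \emph{open} with probability at most $p\in(0,1]$, in a way determined by the Poisson points within sup-distance $r\ge1$ of $y$. Let $N,j\ge1$. We claim that, with probability at least $1-Cr^de^{-j}$, every connected set of at most $N$ sites that contains a given site has at most
\begin{equation}\label{count}
Cr^d(Np^{1/d}+j)
\end{equation}
open sites.

To see this, let $L=\lfloor p^{-1/d}\rfloor$. Such a set is traversed by a lattice walk of length at most $2N$. So it is covered by $N'=\lceil2N/L\rceil$ boxes of side $5L$, whose centres form a path with sup-steps at most $L$ in a translate of $L\Z^d$. There are at most $3^{dN'}$ such coverings. Split $\Z^d$ into $Cr^d$ residue classes, within each of which the sites are independent. For a given covering and class, the number of open sites is a sum of independent indicators with mean at most $CN'$. By the exponential Markov inequality, it exceeds $C'N'+j$ with probability at most $3^{-dN'}e^{-j}$. A union bound proves the claim.

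Take $N=C_2n$ and $j=(d+3)\log S$. Apply \eqref{count} around every site of $B$, to the following choices of open sites:
\begin{itemize}
\item those with $D(y)\ge k$, for each $1\le k\le k_S$, where $r=k+k_0$ and $p=q^{k/k_0}$;
\item the exceptional ones, where $r=3L_1$ and $p=CL_1^dq^{k_S/k_0}$. This $p$ is smaller than any negative power of $\log S$.
\end{itemize}
The failure probabilities are summable in $S$. An uncovered site has $D\ge1$. So by \eqref{gD}, almost surely for large $S$, the sum in \eqref{green} is at most
\[
C\sum_{k=1}^{k_S}(k+k_0)^d\big(nq^{k/(dk_0)}+\log S\big)+C(\log S)^{2d+3}\big(np^{1/d}+\log S\big),
\]
with the second value of $p$. Since $n\ge(\log S)^{2d+5}$, this is at most
\[
Cn\sum_{k\ge1}(k+k_0)^dq^{k/(dk_0)}+o(n).
\]
The series tends to $0$ as $\nu\to\infty$, and \eqref{green} follows. \qed

\end{document}
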